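# A short proof of the classification of solvable symplectic half-flat Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández, Manero, Otal and Ugarte classified the six-dimensional solvable Lie algebras with a symplectic half-flat structure by going through the tables of six-dimensional Lie algebras. We derive their list directly from the equations $d\omega=d\rho=0$. The proof uses no classification in dimension six and no machine computation.

## 1. The theorem

Let $\mathfrak g$ be a six-dimensional real Lie algebra, with $d\varphi(u,v)=-\varphi([u,v])$ on 1-forms. We omit wedge signs. An *SU(3)-structure* is a pair of forms which, in some *adapted* coframe $x_1,y_1,x_2,y_2,s,t$, reads

$$\omega=x_1y_1+x_2y_2+st,\qquad \rho=(x_1x_2-y_1y_2)s-(x_1y_2-x_2y_1)t. \tag{1}$$

Thus $\rho=\operatorname{Re}\,(x_1+iy_1)(x_2+iy_2)(s+it)$. The structure is *symplectic half-flat* if $d\omega=d\rho=0$. We describe a Lie algebra by listing $(de^1,\dots,de^6)$.

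**Theorem** ([FMOU, Theorems 1.1 and 1.2]). *A six-dimensional solvable Lie algebra has a symplectic half-flat structure if and only if it is abelian or isomorphic to one of the following.*

*Unimodular:*

- $\mathfrak e(1,1)\oplus\mathfrak e(1,1)=(0,-e^{13},-e^{12},0,-e^{46},-e^{45})$
- $\mathfrak g_{5,1}\oplus\mathbb R=(0,0,0,0,e^{12},e^{13})$
- $A_{5,7}^{-1,-1,1}\oplus\mathbb R=(e^{15},-e^{25},-e^{35},e^{45},0,0)$
- $A_{5,17}^{\alpha,-\alpha,1}\oplus\mathbb R=(\alpha e^{15}+e^{25},-e^{15}+\alpha e^{25},-\alpha e^{35}+e^{45},-e^{35}-\alpha e^{45},0,0)$, $\alpha\ge0$
- $\mathfrak g_{6,N3}=(0,0,0,e^{12},e^{13},e^{23})$
- $\mathfrak g_{6,38}^{0}=(e^{23},-e^{36},e^{26},e^{26}-e^{56},e^{36}+e^{46},0)$
- $\mathfrak g_{6,54}^{0,-1}=(e^{16}+e^{35},-e^{26}+e^{45},e^{36},-e^{46},0,0)$
- $\mathfrak g_{6,118}^{0,-1,-1}=(-e^{16}+e^{25},-e^{15}-e^{26},e^{36}-e^{45},e^{35}+e^{46},0,0)$

*Non-unimodular, all indecomposable:*

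- $A_{6,13}^{-2/3,1/3,-1}=(-\frac13e^{16}+e^{23},-\frac23e^{26},\frac13e^{36},e^{46},-e^{56},0)$
- $A_{6,54}^{2,1}=(e^{16}+e^{35},e^{26}+e^{45},-e^{36},-e^{46},2e^{56},0)$
- $A_{6,70}^{\alpha,\alpha/2}=(\frac\alpha2e^{16}-e^{26}+e^{35},e^{16}+\frac\alpha2e^{26}+e^{45},-\frac\alpha2e^{36}-e^{46},e^{36}-\frac\alpha2e^{46},\alpha e^{56},0)$, $\alpha\ne0$
- $A_{6,71}^{-3/2}=(\frac32e^{16}+e^{25},\frac12e^{26}+e^{35},-\frac12e^{36}+e^{45},-\frac32e^{46},e^{56},0)$
- $N_{6,13}^{0,-2,0,2}=(-2e^{16},2e^{26},e^{36}-e^{45},e^{35}+e^{46},0,0)$

From now on we drop the superscripts in these names.

### Previous work

Conti and Tomassini [CT] settled the nilpotent case. The only proof of the full theorem that I know is the original one in [FMOU]; later papers such as [Man] and [PR] quote it. Besides [CT], that proof rests on:

- the Mubarakzyanov–Shabanskaya and Turkowski lists of six-dimensional solvable Lie algebras, which together contain 64 algebras and 101 families;
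- Macrì's classification of the unimodular symplectic ones [Mac];
- the half-flat classifications of Schulte-Hengesbach and Freibert [S, FS1, FS2].

These leave more than eighty algebras and families. Each is either given a structure or excluded by a calculation with its general closed forms, and most of those calculations are not printed.

### What is new

The proof below replaces all of this and treats the nilpotent, unimodular and non-unimodular cases together. It has three steps.

1. When $\mathfrak g$ has a suitable isotropic two-dimensional ideal, the problem is a calculation with $2\times2$ matrices (§3).
2. When $\mathfrak g$ has an ideal $\mathbb RX$ with $\iota_X\omega$ closed, a positivity identity reduces the problem to step 1 or to a Jordan form in $\mathfrak{sl}(2,\mathbb C)$ (§4).
3. When there is no such line, the weights of $\mathfrak g$ on its nilradical determine $\mathfrak g$ (§5).

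Beyond textbook facts on solvable Lie algebras, we use only the following classical list; see [dG], where the basis of $L_{5,5}$ is numbered differently.

**Small nilpotent algebras.** The non-abelian nilpotent Lie algebras of dimension four are $[E_1,E_2]=E_3$ and $[E_1,E_2]=E_3,\ [E_1,E_3]=E_4$. Those of dimension five with one-dimensional centre are:

- $L_{5,4}$: $[E_1,E_2]=[E_3,E_4]=E_5$;
- $L_{5,5}$: $[E_1,E_2]=E_4$, $[E_1,E_4]=[E_2,E_3]=E_5$;
- $L_{5,6}$: $[E_1,E_j]=E_{j+1}$ for $j=2,3,4$, and $[E_2,E_3]=E_5$;
- $L_{5,7}$: $[E_1,E_j]=E_{j+1}$ for $j=2,3,4$.

The set-up of §4 extends the reduction along a central vector in [CT]. It is an instance of symplectic reduction by an isotropic ideal [BC].

## 2. Conventions

Throughout, $(\omega,\rho)$ is symplectic half-flat. For subspaces of $\mathfrak g$, the word "isotropic" and the symbol $\perp$ refer to $\omega$. The basis dual to an adapted coframe is $X_1,Y_1,X_2,Y_2,S,T$; it is orthonormal for the metric of the structure. Since SU(3) is transitive on unitary 2-frames, we may take $S$ to be any unit vector, or $\langle X_1,X_2\rangle$ to be any isotropic plane.

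Put $W=\ker s\cap\ker t$, $(\theta^0,\theta^1,\theta^2,\theta^3)=(x_1,x_2,y_2,y_1)$ and

$$\omega_1=\theta^{01}+\theta^{23},\qquad\omega_2=\theta^{02}+\theta^{31},\qquad\omega_3=\theta^{03}+\theta^{12}.$$

Then

$$\omega=\omega_3+st,\qquad\rho=s\omega_1-t\omega_2. \tag{2}$$

The group SU(2) fixes $s$, $t$ and the $\omega_i$, and is transitive on the unit vectors of $W$.

The equations $d\omega=0$ and $d\rho=0$ say that

$$\omega([Y,u],v)+\omega(u,[Y,v])=\omega(Y,[u,v]), \tag{3}$$

$$\rho([Y,u],v,w)+\rho(u,[Y,v],w)+\rho(u,v,[Y,w])=\sum_{\text{cyclic in }u,v,w}\rho(Y,[u,v],w). \tag{4}$$

In particular, $\omega$ and $\rho$ restrict to $\mathfrak g$-invariant forms on every abelian ideal.

## 3. An isotropic plane

**Proposition 1.** *Suppose that $\mathfrak a=\langle X_1,X_2\rangle$ is an isotropic two-dimensional ideal, that the 1-form $\rho(X_1,X_2,\cdot)$ is closed, and that its kernel centralises $\mathfrak a$. Then $\mathfrak g$ is one of*

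$$\mathbb R^6,\ \ \mathfrak g_{5,1}\oplus\mathbb R,\ \ \mathfrak g_{6,N3},\ \ A_{5,7}\oplus\mathbb R,\ \ A_{5,17}\oplus\mathbb R,\ \ \mathfrak g_{6,38},\ \ A_{6,13},\ \ A_{6,54},\ \ A_{6,70}.$$

*All of these occur, for all values of the parameters in the Theorem.*

*Proof.* Adapt the coframe to $\mathfrak a$, so that $\rho(X_1,X_2,\cdot)=s$. Regard $x,y$ as columns and let $\varepsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. By hypothesis $ds=0$ and $dx=-sPx+F$, where $P$ is a real matrix and $F$, $dy$, $dt$ do not involve $x$. Write

$$P=\tfrac12(\tau+\Sigma)+r\varepsilon,$$

with $\tau,r\in\mathbb R$ and $\Sigma$ symmetric and traceless.

Separate the terms with and without $x$ in $d\omega=0$ and $d\rho=0$. Using $x_1y_2-x_2y_1=x^\top\varepsilon y$ and $P^\top\varepsilon-\varepsilon P^\top=-\varepsilon\Sigma$, we obtain

$$dy=sP^\top y,\qquad F^\top y=s\,dt,\qquad Fs+\Sigma y\,st+y\,dt=0,\qquad F^\top\varepsilon y\,t=0.$$

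The general solution of the third equation is

$$dt=c\,y_1y_2+s(\kappa t+\ell),\qquad F=Qy\,t+y\ell+s(My+bt),\qquad Q=\Sigma+\kappa.$$

Here $c,\kappa\in\mathbb R$, $\ell=\ell_1y_1+\ell_2y_2$, $b\in\mathbb R^2$, and $M$ is a real matrix. The second and fourth equations become

$$b=0,\qquad M_{21}-M_{12}=c,\qquad\operatorname{tr}M=0.$$

It remains to impose $d^2t=0$ and $d^2x=0$. These read

$$c(\tau-\kappa)=0,\qquad(P+Q+\tau)\,y\ell=0,\qquad PQ+QP^\top+\kappa Q=0. \tag{5}$$

The scalar and traceless parts of the last equation are

$$\Sigma^2+\kappa(\tau+\kappa)=0,\qquad(\tau+2\kappa+2r\varepsilon)\Sigma=0. \tag{6}$$

Conversely, every solution defines a Lie algebra on which the forms (1) are closed.

To identify the Lie algebra we may substitute $x+Ky$ for $x$. This replaces $M$ by $M+PK+KP^\top$. So $M$ can be removed whenever the eigenvalues of $P$ have nonzero real parts of the same sign. There are four cases.

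**(a) $\Sigma\neq0$.** By (6), $r=0$, $\tau=-2\kappa$ and $\Sigma^2=\kappa^2\ne0$. After rotating $x$ and $y$ simultaneously, $\Sigma=\operatorname{diag}(\kappa,-\kappa)$. Then $P=-\frac\kappa2\operatorname{diag}(1,3)$ and $Q=\operatorname{diag}(2\kappa,0)$. Now (5) gives $c=0$ and $\ell=0$, and we remove $M$. The coframe $(x_1,t,-2\kappa y_1,y_2,x_2,\frac32\kappa s)$ gives $A_{6,13}$.

**(b) $\Sigma=0$, $\kappa\ne0$.** Now $\tau=-\kappa$, so $P+Q+\tau=P$ is invertible. Again $c=0$ and $\ell=0$, and we remove $M$. Take $(e^1,\dots,e^5)=(x_1,x_2,y_1,y_2,\kappa t)$. If $r=0$, then $e^6=-\frac\kappa2s$ gives $A_{6,54}$. If $r\neq0$, then $e^6=-rs$ gives $A_{6,70}$ with $\alpha=\kappa/r$.

**(c) $\Sigma=0$, $\kappa=0$, $P\neq0$.** Here $Q=0$, and (5) gives $\ell=0$ and $c\tau=0$. If $\tau\ne0$ we remove $M$. If $\tau=0$, then $PK+KP^\top=r[\varepsilon,K]$ is an arbitrary traceless symmetric matrix, so we can arrange $M=-\frac c2\varepsilon$.

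For $c=0$ we therefore get $\mathbb R\oplus(\mathbb R\ltimes\mathbb R^4)$, where the action is semisimple with eigenvalues $\pm\frac\tau2\pm ir$. This is $A_{5,7}\oplus\mathbb R$ if $r=0$, and otherwise $A_{5,17}\oplus\mathbb R$ with $\alpha=|\tau/2r|$. For $c\neq0$, the coframe $(t/c,\,y_1,\,y_2,\,2rx_2/c,\,-2rx_1/c,\,-rs)$ gives $\mathfrak g_{6,38}$.

**(d) $P=0$, $\kappa=0$.** Then $y_1,y_2,s$ are closed, and

$$d\begin{pmatrix}x_1\\x_2\\-t\end{pmatrix}=\begin{pmatrix}-M_{12}&M_{11}&\ell_2\\-M_{22}&M_{21}&-\ell_1\\\ell_2&-\ell_1&-c\end{pmatrix}\begin{pmatrix}y_2s\\sy_1\\y_1y_2\end{pmatrix}.$$

The matrix is an arbitrary traceless symmetric matrix, so its rank is $0$, $2$ or $3$. These ranks give $\mathbb R^6$, $\mathfrak g_{5,1}\oplus\mathbb R$ and $\mathfrak g_{6,N3}$. ∎

## 4. A line with closed dual form

**Proposition 2.** *If $\mathfrak g$ has a one-dimensional ideal $\mathbb RX$ with $\iota_X\omega$ closed, then $\mathfrak g$ is one of the algebras in Proposition 1.*

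*Proof.* Take $X=S$ in (2), so that $dt=0$. Since $\mathbb RS$ is an ideal, on $\Lambda W^*$ we can write $d=\delta+tD$, with derivations $\delta,D$ of degrees $1,0$. They satisfy $\delta^2=0$ and $D\delta=\delta D$. Thus $\delta$ makes $W$ a Lie algebra $\mathfrak k$, and $D$ is dual to a derivation of $\mathfrak k$.

The equation $d\omega=0$ gives $\delta\omega_3=0$ and

$$ds=c\,st-D\omega_3+tf$$

for some $c\in\mathbb R$ and $f\in W^*$. Then $d\rho=0$ and $d^2s=0$ give

$$\delta\omega_1=0,\qquad D\omega_1=c\omega_1,\qquad\delta\omega_2=-f\omega_1,\qquad(D+c)D\omega_3+\delta f=0. \tag{7}$$

Define a scalar product of signature $(3,3)$ on $\Lambda^2W^*$ by $\alpha\beta=(\alpha,\beta)\theta^{0123}$. Then $(\omega_i,\omega_j)=2\delta_{ij}$, so the orthogonal complement $\mathcal L$ of $\langle\omega_1,\omega_3\rangle$ has signature $(+,-,-,-)$.

Since $D(\omega_1^2)=2c\,\omega_1^2$, the operator $D_0=D-c$ on $\Lambda^2W^*$ is skew. It kills $\omega_1$, so $\gamma=D_0\omega_3$ lies in $\mathcal L$. Pairing the last equation of (7) with $\omega_3$ gives the key identity

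$$4c^2-(\gamma,\gamma)+(\delta f,\omega_3)=0. \tag{8}$$

If $D$ preserves a null line $\mathbb R\Phi\subset\mathcal L$, then $(\gamma,\Phi)=-(\omega_3,D_0\Phi)=0$. As $\mathcal L$ is Lorentzian, in that case

$$(\gamma,\gamma)\le0,\quad\text{with equality only if }\gamma\in\mathbb R\Phi. \tag{9}$$

**Step 1: $\mathfrak k$ is unimodular.** Suppose not, and choose $\theta^0$ proportional to the 1-form $\operatorname{tr}\operatorname{ad}$ of $\mathfrak k$. Then $\delta\theta^0=0$ and $D\theta^0=0$. With $\theta=(\theta^1,\theta^2,\theta^3)^\top$ and $\Theta=(\theta^{23},\theta^{31},\theta^{12})^\top$, write

$$\delta\theta=B\Theta+\theta^0E\theta,\qquad h=\operatorname{tr}E\neq0.$$

The ideal $\ker\theta^0$ is unimodular, so $B$ is symmetric, as in [Mi], and $\delta\Theta=\theta^0(h-E^\top)\Theta$. Hence $\delta\omega_i$ is the $i$-th entry of $\theta^0(h-E^\top-B)\Theta$. Since $\delta\omega_1=\delta\omega_3=0$,

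$$h-E^\top-B=uw^\top,\qquad u=(0,1,0)^\top,\quad w\in\mathbb R^3.$$

Taking traces gives $\operatorname{tr}B+w_2=2h$. The equation $\delta^2\theta=0$ says $B(h-E^\top)=EB$, that is,

$$hB=2B^2+(Bu)w^\top+w(Bu)^\top. \tag{10}$$

Suppose $Bu\ne0$. Applying (10) to $\ker B$ shows that $w\in\operatorname{im}B$. Restrict (10) to $\operatorname{im}B$, multiply by the inverse of $B$ there, and take traces. This gives $h\operatorname{rank}B=2\operatorname{tr}B+2w_2=4h$, which is impossible.

So $Bu=0$ and $hB=2B^2$. Then $B$ has rank at most two and eigenvalues in $\{0,h/2\}$, whence $w_2/h\ge1$. Moreover $E^\top u=(h-w_2)u$. This eigenvalue is simple, because the other two lie in $\{h,h/2\}$. Therefore

$$\{\varphi\in W^*:\delta\varphi=(h-w_2)\theta^0\varphi\}=\langle\theta^0,\theta^2\rangle.$$

This plane is $D$-invariant, so (9) applies with $\Phi=\theta^{02}$.

Write $f=\sum f_i\theta^i$. The coefficient of $\theta^{013}$ in $\delta\omega_2=-f\omega_1$ gives $f_3=w_2$. Also $\delta(f\omega_3)=f_3\,\delta\theta^{123}=hf_3\theta^{0123}$. So $(\delta f,\omega_3)=hw_2>0$, which contradicts (8) and (9).

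**Step 2: an invariant null line.** As $\mathfrak k$ is unimodular, its exact 4-forms vanish. So exact 2-forms are orthogonal to closed ones. It follows that $(\delta f,\omega_3)=0$ and that $\delta W^*$ is a totally null subspace of $\mathcal L$.

If $\delta\ne0$, then $\delta W^*$ is a $D$-invariant null line $\mathbb R\Phi$. By (8) and (9), $c=0$ and $\gamma\in\mathbb R\Phi$.

If $\delta=0$, then (7) gives $f=0$ and $(D_0+2c)(D_0+c)\omega_3=0$. For $c\neq0$, the eigenspaces of the skew operator $D_0$ for $-c$ and $-2c$ span a totally null space, which cannot contain $\omega_3$. So $c=0$, $D\gamma=0$, and $\gamma$ is null by (8). If $\gamma\ne0$, put $\Phi=\gamma$.

If $\delta=0$ and $\gamma=0$, then $ds=0$ and $D$ annihilates $\omega_3+i\omega_1$. This is a complex volume form for a complex structure on $W$. So $\mathfrak g=\mathbb R\oplus(\mathbb R\ltimes\mathbb C^2)$, with $\mathbb R$ acting through an element of $\mathfrak{sl}(2,\mathbb C)$. That element is zero, nonzero nilpotent, or conjugate to $\operatorname{diag}(z,-z)$. Accordingly $\mathfrak g$ is $\mathbb R^6$, $\mathfrak g_{5,1}\oplus\mathbb R$, $A_{5,7}\oplus\mathbb R$ or $A_{5,17}\oplus\mathbb R$, and we are done.

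**Step 3: reduction to Proposition 1.** In the other cases $c=0$, and a $D$-invariant null line $\mathbb R\Phi\subset\mathcal L$ contains both $D\omega_3$ and $\delta W^*$. Being null, $\Phi$ spans $\Lambda^2U$ for a $D$-invariant plane $U\subset W^*$.

This plane is Lagrangian for the symplectic pairing $(\varphi,\varphi')\mapsto\varphi\varphi'\omega_1$ on $W^*$. Since $f\omega_1=-\delta\omega_2$ is divisible by $\Phi$, the form $f$ pairs trivially with $U$. Hence $f\in U$.

Thus $d$ maps $U\oplus\langle s,t\rangle$ into its own exterior square, and its annihilator $\mathfrak a\subset W$ is an ideal. Since $\Phi\omega_1=\Phi\omega_3=0$, the forms $\omega_1$ and $\omega_3$ vanish on $\mathfrak a$. So $\mathfrak a$ is isotropic, and contracting $\rho$ with a basis of $\mathfrak a$ gives a nonzero multiple of the closed form $t$. Finally, every exact 2-form on $\mathfrak g$ is a multiple of $\Phi$ modulo $t$, so $\ker t$ centralises $\mathfrak a$. Proposition 1 applies. ∎

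## 5. The remaining algebras

Let $\mathfrak g$ be solvable with nilradical $\mathfrak n$. Write $\mathfrak n'=[\mathfrak n,\mathfrak n]$, and let $\mathfrak z$ be the centre of $\mathfrak n$.

The *weights* of a $\mathfrak g$-module are the diagonal entries in a triangular form of its complexification, which exists by Lie's theorem. We use the following standard facts.

- The nilradical contains $[\mathfrak g,\mathfrak g]$ and is the common kernel of the weights of $\mathfrak n$. So these weights span a space of dimension $6-\dim\mathfrak n$.
- The weights of $\mathfrak n$ are sums of weights of $\mathfrak n/\mathfrak n'$.
- The algebra $\mathfrak g$ acts on $\mathfrak z$ by commuting operators. So each real weight of a submodule of $\mathfrak z$ has a real eigenvector in that submodule.

By (3), the pairing $\omega:\mathfrak z\times\mathfrak n\to\mathbb R$ is invariant, and $\omega(\mathfrak z,\mathfrak n')=0$. Hence $\mathfrak z_0=\mathfrak z\cap\mathfrak n^\perp$ is an ideal. The form $\iota_X\omega$ is closed if $X\in\mathfrak z_0$, and by (3) also if $X$ is central in $\mathfrak g$. By Proposition 2 we may therefore assume:

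> **(H)** $\mathfrak z_0$ has no real weight, and $\mathfrak z$ has no zero weight.

In particular $\mathfrak n\ne\mathfrak g$.

If $V$ is an ideal on which $\omega$ is nondegenerate, then $V^\perp$ is a complementary subalgebra, by (3). We need one further fact about such ideals.

**Lemma 3.** *Let $V\supset[\mathfrak g,\mathfrak g]$ be a four-dimensional abelian ideal with no zero weight, on which $\omega$ is nondegenerate. For each $Y\in\mathfrak g$, the quadratic form $\omega([Y,v],v)$ on $V$ is zero or indefinite.*

*Proof.* We have $\rho|_V=\xi\,\omega|_V$ for a unique $\xi\in V^*$. This $\xi$ is invariant, hence zero. Choose an adapted coframe with $s|_V=0$. Any 1-form $\varphi$ vanishing on $V$ satisfies $0=\varphi s\rho=-\varphi st\omega_2$, so $\varphi\in\langle s,t\rangle$. Thus $V=W$.

For $A\in\operatorname{End}V$ put $A\cdot\alpha=\alpha(A\cdot,\cdot)+\alpha(\cdot,A\cdot)$, and let $Y$ act through $\operatorname{ad}Y|_V$, which is traceless. Equation (4) gives $S\cdot\omega_2=-T\cdot\omega_1$. Tracelessness gives $(Y\cdot\omega_i)\omega_j=-(Y\cdot\omega_j)\omega_i$. Multiplying the first relation by $\omega_1$ and by $\omega_2$, we find $(Y\cdot\omega_2)\omega_1=0$ for $Y=S,T$, and hence for all $Y$.

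On the other hand, if $v_0,\dots,v_3$ is the basis dual to $\theta^0,\dots,\theta^3$, then

$$(A\cdot\omega_2)\omega_1=-\sum_i\omega_3(Av_i,v_i)\,\theta^{0123}.$$

By linearity and SU(2)-invariance it suffices to check this for $A=\varphi\otimes v_0$, where both sides equal $-\varphi(v_3)\theta^{0123}$. So the quadratic form has trace zero. ∎

### 5.1. The case $\dim\mathfrak n\le4$

If $\dim\mathfrak n\le3$, the weights span at least three dimensions. So $\mathfrak n=\mathbb R^3$, with independent weights. The invariant form $\omega|_{\mathfrak n}$ then vanishes, and $\mathfrak z_0=\mathfrak n$ has a real weight because its dimension is odd. This contradicts (H). So $\dim\mathfrak n=4$, and the weights span a plane.

Suppose that $\mathfrak n$ is not abelian. In both possible algebras, $\mathfrak z\cap\mathfrak n'$ is a line, $\dim\mathfrak z\le2$, and $\mathfrak n/(\mathfrak z+\mathfrak n')$ is a plane. Let $p,q$ be the weights of this plane. The centre $\mathfrak z$ is isotropic, and $\mathfrak z_0=0$ by (H). So $\omega$ embeds $\mathfrak z$ in the dual of the plane. Consequently all weights lie in $\langle p,q\rangle$. The weight of $\mathfrak z\cap\mathfrak n'$ is $-p$ or $-q$, and it is also a sum of two or three terms from $\{p,q\}$. This makes $p,q$ dependent, a contradiction.

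Thus $\mathfrak n=\mathbb R^4$. We shall find that its four weights are distinct and nonzero, and then they determine $\mathfrak g$. Indeed, the action is diagonalisable over $\mathbb C$, and $\ker\operatorname{ad}Y$ is an abelian complement to $\mathfrak n$ for generic $Y$.

*Suppose $\omega|_{\mathfrak n}$ is degenerate.* Then $\mathfrak z_0=\mathfrak n^\perp$ is an isotropic plane $\langle X_1,X_2\rangle$. By (H) its weights $\lambda,\bar\lambda$ are not real. The form $s=\rho(X_1,X_2,\cdot)$ vanishes on $\mathfrak z_0$ but not on $\mathfrak n=\ker y_1\cap\ker y_2$. By (4), $-\lambda-\bar\lambda$ is a weight of $\mathfrak n/\mathfrak z_0$. The other weight of this quotient is its negative, because $\omega$ induces an invariant area form there. So the weights are $\lambda,\bar\lambda,\pm(\lambda+\bar\lambda)$, with $\lambda,\bar\lambda$ independent, and $\mathfrak g\cong N_{6,13}$.

*Suppose $\omega|_{\mathfrak n}$ is nondegenerate.* Then the weights are $\pm\lambda,\pm\mu$, with $\lambda,\mu$ independent. If $\lambda$ were purely imaginary, then $\bar\mu=\pm\mu$, and some $Y\in\mathfrak g$ would satisfy $\mu(Y)=0\ne\lambda(Y)$. The form $\omega([Y,v],v)$ would be definite on the plane belonging to $\pm\lambda$, and would have the other plane as its kernel. Lemma 3 excludes this. The same applies to $\mu$. So either $\lambda,\mu$ are real and $\mathfrak g\cong\mathfrak e(1,1)\oplus\mathfrak e(1,1)$, or $\mu=\pm\bar\lambda$ and $\mathfrak g\cong\mathfrak g_{6,118}$.

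### 5.2. The case $\dim\mathfrak n=5$

Fix $H\notin\mathfrak n$ and identify weights with eigenvalues of $\operatorname{ad}H$. Changing $H$ by an element of $\mathfrak n$ does not affect them. Since $\mathfrak n^\perp$ is a line in $\mathfrak n$, (H) gives $\mathfrak z_0=0$. Hence $\mathfrak n$ is not abelian, $\dim\mathfrak z\le3$, and $\omega$ embeds $\mathfrak z$ in $(\mathfrak n/\mathfrak n')^*$.

**Lemma 4.** *Let $X\in\mathfrak z$ be an eigenvector of weight $p$. Let $U$ be a three-dimensional ideal of $\mathfrak g$ with $X\in U\subset X^\perp\cap\mathfrak n$ and $[U,\mathfrak n]\subset\mathbb RX$. Then $p+q+q'=0$ for some weight $q$ of $U/\mathbb RX$ and some weight $q'$ of $\mathfrak n/\mathbb RX$.*

*Proof.* Taking $X=S$ in (2) shows that $u\mapsto\rho(X,u,\cdot)$ is injective on $X^\perp/\mathbb RX$. As $\mathfrak n$ has codimension one, the pairing $\sigma(u,v)=\rho(X,u,v)$ on $U/\mathbb RX\times\mathfrak n/\mathbb RX$ is nonzero. By (4), it satisfies $\sigma([H,u],v)+\sigma(u,[H,v])=-p\,\sigma(u,v)$. ∎

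#### The centre of $\mathfrak n$ has dimension two or three

First we show that $\mathfrak z$ contains an isotropic two-dimensional ideal $\mathfrak a$ of $\mathfrak g$. If $\dim\mathfrak z=2$, then $\mathfrak z$ itself is isotropic, since it meets $\mathfrak n'$.

If $\dim\mathfrak z=3$, then $\mathfrak n'=\mathbb RX\subset\mathfrak z$ has a real weight $p\ne0$. The form $\iota_X\omega$ shows that $-p$ is a weight of the plane $\mathfrak n/\mathfrak z$, so both weights of that plane are real. Apply Lemma 4 with $U=\mathfrak z$. If $q$ is real, there is an invariant plane in $\mathfrak z$ containing $X$, and it is isotropic. Otherwise $q'=\bar q$. Then the invariant plane in $\mathfrak z$ with weights $q,\bar q$ is isotropic, because $q+\bar q=-p\ne0$.

Adapt the coframe to $\mathfrak a$. Let $p_1,p_2$ be the weights of $\mathfrak a$, which are nonzero, and put $\tau=p_1+p_2$. If $s|_{\mathfrak n}=0$, Proposition 1 applies. So assume $s|_{\mathfrak n}\ne0$.

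By (3) and (4), the forms $y_1,y_2,s$ vanish on $\mathfrak n'$. In $\mathfrak n^*$, the forms $y_1,y_2$ span an invariant plane with weights $-p_1,-p_2$. The form $s$ is an eigenvector of weight $-\tau$, which differs from both. The three forms are therefore independent on $\mathfrak n$, and $\mathfrak n'\subset\mathfrak a$.

Thus $V=\mathfrak n\cap\ker s$ is a four-dimensional ideal. The form $\omega$ is nondegenerate on $V$, because it pairs $\mathfrak a$ perfectly with $V/\mathfrak a$. For $X\in\mathfrak a$, $u,v\in V$ and $w\in\mathfrak n\setminus V$, equation (4) with $Y=X$ reduces to $\rho(X,[u,v],w)=0$. As $[u,v]\in\mathfrak a$ and $s(w)\ne0$, this forces $[u,v]=0$. So $V$ is abelian.

We may assume $V^\perp=\langle H,Z\rangle$ with $Z\in\mathfrak n$. Then $[H,Z]=-\tau Z$. The operator $N=\operatorname{ad}Z|_V\in\mathfrak{sp}(V)$ is nonzero, kills $\mathfrak a$, has image in $\mathfrak a$, and shifts weights by $-\tau$.

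*Suppose $N$ has rank one.* Say its image has weight $p_1$. The line $V/\ker N$ is dual to the image, so $p_1=-p_1-\tau$, that is, $p_2=-3p_1$. The weights of $\mathfrak n$ are $\pm p_1,\pm3p_1,2p_1$, which are distinct. The only nonzero bracket between their eigenlines sends the weights $2p_1$ and $-p_1$ to $p_1$. Hence $\mathfrak g\cong A_{6,13}$.

*Suppose $N$ has rank two.* Comparing traces under the isomorphism $N:V/\mathfrak a\to\mathfrak a$ gives $\tau=-\tau-2\tau$. So $\tau=0$ and $[H,Z]=0$. By Lemma 3, the nondegenerate form $\omega(Nv,v)$ on $V/\mathfrak a$ is indefinite. Since $\operatorname{ad}H$ preserves this form, $p_1=-p_2$ is real.

Hence $V=V_+\oplus V_-$, where $V_\pm$ are the mutually dual generalised eigenplanes for $\pm p_1$. The operator $N$ is nilpotent of rank one on each. On $V_+$, the nilpotent operator $\operatorname{ad}H-p_1$ commutes with $N$, so it equals $kN$ for some $k\in\mathbb R$. Then $H-kZ$ acts on $V_\pm$ as $\pm p_1$, and $\mathfrak g\cong\mathfrak g_{6,54}$.

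#### The centre of $\mathfrak n$ has dimension one

Now $\mathfrak n$ is one of the four algebras in §1, with $\mathfrak z=\mathbb RE_5$ and $\omega(E_5,\mathfrak n)\ne0$.

For $L_{5,4}$, each $E_j$ commutes with a pair of vectors whose bracket is $E_5$. So (3) gives $\omega(E_5,\mathfrak n)=0$, a contradiction.

In the other three algebras the subspaces $\langle E_j,\dots,E_5\rangle$ are characteristic. For $j\ge3$ they are terms of the upper or lower central series, and for $j=2$ we get the centraliser of $\langle E_4,E_5\rangle$. So $\operatorname{ad}H$ is triangular, with diagonal entries $p_1,\dots,p_5$, and $p_5\neq0$. Each listed bracket $[E_i,E_j]=E_k$ gives $p_k=p_i+p_j$.

For $L_{5,6}$ this yields $p_j=jp_1$. Then $-p_5$ is not a weight of $\mathfrak n/\mathfrak n'$, a contradiction.

For $L_{5,5}$, equation (3) with $(u,v)=(E_1,E_4)$ gives $\omega(E_5,E_j)=0$ for $j\geq2$. So $p_5=-p_1$, and

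$$(p_1,\dots,p_5)=(1,-3,2,-2,-1)\,p_1.$$

Lemma 4 with $U=\langle E_3,E_4,E_5\rangle$ then requires $q+q'=1$ with $q\in\{2,-2\}$ and $q'\in\{1,-3,2,-2\}$. This is impossible.

For $L_{5,7}$, the ideal $V=\langle E_2,\dots,E_5\rangle$ is abelian, and every nonzero ideal of $\mathfrak g$ inside it contains $E_5$. Suppose $\omega|_V$ were degenerate. In a coframe adapted to the isotropic plane $V^\perp$ we would have $\omega|_V=st$ and $\rho|_V=x_1x_2s$. The kernels of these invariant forms would be nonzero ideals with zero intersection, which is impossible.

So $\omega|_V$ is nondegenerate. We may assume $V^\perp=\langle H,Z\rangle$ with $Z\in E_1+V$, and then $[H,Z]=p_1Z$. The weights of $V$ are $p_2+jp_1$ for $0\le j\le3$, and their sum is zero. They are therefore $(-\frac32,-\frac12,\frac12,\frac32)p_1$, with $p_1\ne0$. The operator $\operatorname{ad}Z$ maps each of the first three eigenlines onto the next. Hence $\mathfrak g\cong A_{6,71}$.

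This proves that the list is complete.

## 6. Existence and indecomposability

Proposition 1 provides structures on all but five of the algebras.

For a traceless $2\times2$ matrix $P$, set

$$ds=dt=0,\qquad dx=-(s+tP)x,\qquad dy=(s+tP^\top)y.$$

Then $d\omega=0$. Moreover $d(x_1x_2)$ and $d(y_1y_2)$ are divisible by $s$, and $d(x_1y_2-x_2y_1)$ is divisible by $t$. So $d\rho=0$. The choices $P=\operatorname{diag}(1,-1)$, $P=\varepsilon$ and $P$ nonzero nilpotent give $\mathfrak e(1,1)\oplus\mathfrak e(1,1)$, $\mathfrak g_{6,118}$ and $\mathfrak g_{6,54}$.

On $A_{6,71}$, following [FMOU], take $(x_1,y_1,x_2,y_2,s,t)=(e^4,e^1,e^2,e^3,e^5,2e^6)$. Then

$$\omega=e^{41}+e^{23}+2e^{56},\qquad\rho=-e^{245}-e^{135}+2e^{346}-2e^{126}.$$

We have $de^{41}=e^{245}=-de^{23}$ and $de^{135}=2e^{1356}=-2\,de^{126}$, and the other monomials are closed. So both forms are closed.

On $N_{6,13}$ take $(x_1,y_1,x_2,y_2,s,t)=(\sqrt3e^3,e^5,e^4,\sqrt3e^6,e^1,e^2)$. Then

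$$\omega=\sqrt3\,de^4+e^{12},\qquad\rho=\sqrt3(e^{134}-e^{156})-3e^{236}+e^{245}.$$

We have $de^{245}=3e^{2456}=3\,de^{236}$, and $e^{12},e^{134},e^{156}$ are closed. So both forms are closed. (The 3-form printed in Table 3 of [FMOU] has all coefficients $\pm1$ and needs this correction.)

Finally, in each non-unimodular algebra of the list, $\operatorname{ad}e_6$ is invertible on the nilradical, so the centre is trivial. In a decomposition into two nonzero ideals, neither could therefore be nilpotent, and the nilradical would have codimension at least two. This leaves only $N_{6,13}$, whose weights would then lie on two complex lines. Its weights $\pm2e^6$ and $e^6\pm ie^5$ do not. So these algebras are indecomposable, and the Theorem is proved. ∎
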